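\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amssymb,amsmath,cite}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Rogue waves up to the instability threshold]{Rogue waves of the second-type derivative nonlinear Schr\"odinger equation up to the threshold of modulational instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane wave of the second-type derivative nonlinear Schr\"odinger (DNLSII) equation is modulationally unstable exactly when its wavenumber $a$ is negative. We put the degenerate $2k$-fold Darboux transformation in a form that is regular for all $a\le0$. It gives localized rogue waves of every order, also on the neutrally stable constant background $a=0$. To each $k$-th order wave we attach a set of centres, defined by a rank condition. We prove that their number, counted with triangular weights, is exactly $k(k+1)/2$ for all parameter values and all $a\le0$. Every sequence of $k$-th order waves with bounded wavenumbers has a subsequence that decomposes, uniformly on the whole plane, into rogue waves placed at these centres. The wavenumbers may tend to zero at any rate. For $a=0$ we obtain a Toeplitz determinant formula, a sharp decay bound that is uniform in the parameters, and explicit patterns.
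\end{abstract}
\maketitle

\section{Introduction}

The integrability of
\begin{equation}\label{cll}
\ii q_t+q_{xx}+\ii|q|^2q_x=0
\end{equation}
was discovered by Chen, Lee and Liu in 1979 \cite{CLL}. This equation, also called the second-type derivative nonlinear Schr\"odinger (DNLSII) equation, describes optical pulses that steepen without self-phase modulation \cite{MMW}. It has the plane waves
\begin{equation}\label{seed}
q=ce^{\ii\rho},\qquad \rho=ax-(a^2+c^2a)t,\qquad c>0 .
\end{equation}
A small modulation with wavenumber $K$ and frequency $\Omega$ obeys
$(\Omega-(2a+c^2)K)^2=K^2(K^2+2ac^2)$. So \eqref{seed} is unstable exactly when $a<0$. At the threshold $a=0$ the seed is the constant $q=c$, and no modulation grows.

Zhang, Guo, He and Zhou \cite{ZGHZ} constructed the $n$-fold Darboux transformation (DT) of \eqref{cll} in terms of determinants. By letting the eigenvalues coalesce they obtained rogue waves of any order $k$ for $a<0$. They conjectured, among other things, that such a wave can be split into $k(k+1)/2$ first-order waves, and also into a wave of order $k-2$ and a ring of $2k-1$ first-order waves. Similar observations had been made for the nonlinear Schr\"odinger (NLS) equation \cite{KAA,AA}.

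Yang, Chen and Yang \cite{YCY} later gave Gram determinants for these waves. Yang and Yang \cite{YY1} showed that, when one internal parameter is large, the pattern is a linear image of the roots of a polynomial of the Yablonskii--Vorob'ev hierarchy. For the higher members of the hierarchy they assume that the nonzero roots are simple. When several parameters grow at matched rates, patterns are described by Adler--Moser polynomials, first for simple roots \cite{YY2} and then for multiple roots \cite{LL,YY3}. These works leave two questions open.
\begin{itemize}
\item What happens at and near the threshold? The positions predicted in \cite{YY1} contain the factor $1/a$. In \cite{YCY} the limit $a\to0$ of the first-order wave is computed and is described as an algebraic soliton, with the conclusion that rogue waves do not exist at $a=0$. However, that limit is localized in both $x$ and $t$, see \eqref{q1} below. A related construction, by degeneration of multiphase solutions of the Kaup--Newell equation, appears in \cite{XHM}. We know of no description of the patterns at the threshold, or of the transition to it.
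\item What is the pattern when the parameters follow no prescribed scaling? The number $k(k+1)/2$ arises above as the degree of a polynomial that describes a limit. It is not a count of points attached to a given solution.
\end{itemize}

We answer both questions by one construction. We first write the degenerate DT in a form that stays regular when the two branch points of the seed merge (Theorem \ref{thm:DT}). We then define the \emph{centres} of a rogue wave by a real rank condition, and give a centre of order $j$ the weight
\[
N_j=j(j+1)/2 .
\]
The main results are that the total weight is always exactly $N_k$ (Theorem \ref{thm:count}), and that the centres govern the decomposition of arbitrary sequences of rogue waves (Theorem \ref{thm:dec}). Both hold for all $a\le0$. The centres are real solutions of a real polynomial system, so their number cannot be read off from a degree. We find it by a deformation argument.

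Some of the tools are classical. We describe the kernel of the DT as a lattice in a loop group Grassmannian, and we use the Birkhoff stratification and the scaling that contracts its strata \cite{PS}. At $a=0$ the order of a centre measures a block of a Pad\'e table \cite{BG}. The extraction of profiles follows the usual scheme of concentration compactness. The facts needed from these subjects are proved below.

Section 2 constructs the DT for $a\le0$ and describes its degenerations. Section 3 counts the centres, proves the decomposition theorem and treats the constant background in detail. Section 4 summarizes the results and their limits.

\section{Darboux transformation}

We fix $c>0$ and assume $a\le0$ throughout.\\

\noindent{\bf 2.1 The eigenfunction of a plane wave}\\

The Lax pair of \eqref{cll} is $\Phi_x=U\Phi$, $\Phi_t=V\Phi$. With $J=\mathrm{diag}(1,-1)$,
\begin{align*}
U&=\Big(-\ii\lambda^2+\frac\ii4|q|^2\Big)J+\lambda\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\\
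V&=\Big(-2\ii\lambda^4+\ii|q|^2\lambda^2+\frac14(q\bar q_x-\bar qq_x)-\frac\ii8|q|^4\Big)J\\
&\qquad+\lambda\begin{pmatrix}0&(2\lambda^2-\frac12|q|^2)q+\ii q_x\\-(2\lambda^2-\frac12|q|^2)\bar q+\ii\bar q_x&0\end{pmatrix}.
\end{align*}
We use the following result \cite[Corollary 1 and Theorem 5]{ZGHZ}. Let $n=2k$. Let $(f_j,g_j)^T$ be eigenfunctions for distinct nonzero eigenvalues $\lambda_j$, with $\lambda_{2j}=-\bar\lambda_{2j-1}$ and $(f_{2j},g_{2j})=(\bar g_{2j-1},\bar f_{2j-1})$. Let $W_n$, $\widehat W_n$, $M_n$ be the determinants whose $j$-th rows are, respectively,
\begin{gather*}
(\lambda_j^{n-1}f_j,\lambda_j^{n-2}g_j,\dots,\lambda_jf_j,g_j),\qquad
(\lambda_j^{n-1}g_j,\lambda_j^{n-2}f_j,\dots,\lambda_jg_j,f_j),\\
(\lambda_j^{n}f_j,\lambda_j^{n-2}f_j,\lambda_j^{n-3}g_j,\dots,\lambda_jg_j,f_j).
\end{gather*}
Then $q^{[n]}=(\widehat W_nq-2\ii M_n)/W_n$ solves \eqref{cll} where $W_n\ne0$.

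Put $\zeta=\lambda^2$. Let $F(\zeta)$ be monic of degree $k$ and $G(\zeta)$ of degree less than $k$. Write $F_0=F|_{\zeta=0}$, and let $G_{k-1}$ be the coefficient of $\zeta^{k-1}$ in $G$. If
\begin{equation}\label{kernel}
F(\lambda_j^2)f_j+\lambda_jG(\lambda_j^2)g_j=0,\qquad j=1,\dots,n,
\end{equation}
and $\widehat W_n\neq0$, then Cramer's rule gives $G_{k-1}=-M_n/\widehat W_n$ and $F_0=\lambda_1\cdots\lambda_nW_n/\widehat W_n$. Hence
\begin{equation}\label{qn}
q^{[n]}=\lambda_1\cdots\lambda_n\,\frac{q+2\ii G_{k-1}}{F_0}.
\end{equation}

For the seed \eqref{seed}, set
\begin{gather*}
s=\zeta+\frac a2+\frac{c^2}4,\qquad \mu=s-\frac{c^2}2,\qquad \alpha=c\sqrt{-a/2},\qquad w=s^2+\alpha^2,\\
\lambda=\ii\beta,\qquad p_\pm=-\mu\pm c\beta=\Big(\beta\pm\frac c2\Big)^2-\frac a2 .
\end{gather*}
Then $w=p_+p_-$. The zeros of $p_-$ are the branch points $\lambda_0=\sqrt{-a/2}+\ii c/2$ and $-\bar\lambda_0$, which merge at $a=0$. After the factor $e^{\ii\rho J/2}$ is removed from $\Phi$, the two Lax matrices become
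\[
U_0=\begin{pmatrix}-\ii\mu&c\lambda\\-c\lambda&\ii\mu\end{pmatrix}
\quad\text{and}\quad (2s-2a-c^2)U_0,\qquad\text{where } U_0^2=-w .
\]
We use the coordinates $z=(X,T)$ and parameters $l=(l_2,\dots,l_{2k-1})\in\R^{2k-2}$, and put
\begin{equation}\label{Theta}
X=x-(2a+c^2)t,\qquad T=2t,\qquad \Theta=X+Ts+\sum_{j=2}^{2k-1}l_js^j .
\end{equation}
Then $\Phi=e^{\ii\rho J/2}e^{\Theta U_0}(1,1)^T$ is an eigenfunction that is entire in $\lambda$. Explicitly, $e^{\Theta U_0}(1,1)^T=(f,g)^T$ with
\begin{equation}\label{fg}
f=C+\ii p_+S,\quad g=C-\ii p_+S,\qquad C=\cos(\Theta\sqrt w),\quad S=\frac{\sin(\Theta\sqrt w)}{\sqrt w}.
\end{equation}
It satisfies $f(-\bar\lambda)=\overline{g(\lambda)}$, as the reduction requires.\\

\noindent{\bf 2.2 The $2k$-fold Darboux transformation for $a\le0$}\\

Introduce the real ring
\[
\cO=\cO_\alpha=\{A+yB:\ A,B\in\R[s]\},\qquad y^2=-w .
\]
For $\alpha=0$ we take $y=\ii s$, so that $\cO_0=\{Q\in\C[s]:Q(0)\in\R\}$. Define $\deg(A+yB)=\max(\deg A,\deg B+1)$. This is half the degree of $A^2+wB^2$, so it is additive on products. The elements of degree at most $d$ form a space $\Pi_d$ of dimension $2d+1$. For any real polynomial $\Theta$, the series $e^{y\Theta}=C+yS$ acts on $\cO/w^k\cO$, and the action depends only on $\Theta$ modulo $w^k$.

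Let $\cL_k$ be the set of all $\R[s]$-submodules $\Lambda\subset\cO_\alpha$, $\alpha\ge0$, that have codimension $2k$ and contain $w^k\cO_\alpha$. Taking remainders of $A$ and $B$ identifies $\cO/w^k\cO$ with $\R^{4k}$. In this way $\cL_k$ is a closed subset of $[0,\infty)\times\mathrm{Gr}(2k,\R^{4k})$. In particular, \emph{the part of $\cL_k$ with $\alpha\le\alpha_1$ is compact}. The basic examples are
\begin{equation}\label{Lam}
\Lambda_k(\Theta)=e^{-y\Theta}(\R[s]+w^k\cO)=\{A+yB:\ AS+BC\equiv0 \bmod w^k\}.
\end{equation}

Near the zeros of $w$, regard $\beta=\sqrt{-\zeta}$ as an analytic function of $s$, with the principal branch. Modulo $w^k$ it is a real polynomial in $s$ whose coefficients are analytic in $a$. Both $\beta$ and $p_+$ are invertible modulo $w^k$. For complex polynomials $F,G$, put
\[
\iota(F,G)=\ii p_+(F-\ii\beta G)+y\,(F+\ii\beta G)\in(\cO/w^k\cO)\otimes\C .
\]
By \eqref{fg}, the condition $\iota(F,G)\in\Lambda_k(\Theta)\otimes\C$ says that $Ff+\lambda Gg\equiv0 \bmod w^k$.

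\begin{lemma}\label{lem:reg}
Let $\Lambda\in\cL_k$. The pairs $(F,G)$ with $\deg F\le k$, $\deg G<k$ and $\iota(F,G)\in\Lambda\otimes\C$ are the multiples of a single pair in which $F$ is monic of degree $k$. For this pair $|F_0|=|\lambda_0|^{2k}$.
\end{lemma}

\begin{proof}
An $\R[s]$-basis of $\Lambda$ has determinant $\mathrm{const}\cdot w^k$ with respect to $(1,y)$. So the determinant of any two elements of $\Lambda\otimes\C$ is divisible by $w^k$. Let a bar denote conjugation of coefficients. The determinant of $\iota(F,G)$ and its conjugate is $2\ii p_+(F\bar F+\zeta G\bar G)$. Therefore $w^k$ divides $F\bar F+\zeta G\bar G$.

If $\deg F<k$, this polynomial has degree less than $2k$ and vanishes. Taking $\zeta>0$ gives $F=G=0$. Thus the pairs with both degrees less than $k$ map bijectively onto the $2k$-dimensional space $(\cO/\Lambda)\otimes\C$. This proves the first claim. For the monic pair, $F\bar F+\zeta G\bar G=w^k$, and $w=|\lambda_0|^4$ at $\zeta=0$.
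\end{proof}

Using the monic pair, define
\begin{equation}\label{u}
u(\Lambda)=|\lambda_0|^{2k}\,\frac{c+2\ii G_{k-1}}{F_0}.
\end{equation}
By Cramer's rule, $u$ is a quotient of two determinants of order $2k$ with nonvanishing denominator. The linear system also makes sense for subspaces near $\cL_k$. So $u$ extends smoothly to a neighbourhood of $\cL_k$, and it is Lipschitz on compact subsets of $\cL_k$.

\begin{theorem}\label{thm:DT}
Let $a\le0$, $k\ge1$ and $l\in\R^{2k-2}$, and let $\Theta$ be given by \eqref{Theta}. Then
\[
q_k=e^{\ii\rho}u_k(z;a,l),\qquad u_k(z;a,l)=u(\Lambda_k(\Theta)),
\]
is a smooth solution of \eqref{cll} on $\R^2$. The function $u_k$ is rational in $z$ and smooth in $(z,a,l)$ up to $a=0$. Moreover $u_k(0;a,0)=(-1)^k(2k+1)c$.
\end{theorem}

\begin{proof}
Choose distinct $\lambda_1,\lambda_3,\dots,\lambda_{2k-1}$ near $\lambda_0$ in the open first quadrant, and use the eigenfunction $\Phi$ in \eqref{kernel}. Removing $e^{\ii\rho J/2}$ only divides $G$ by $e^{\ii\rho}$. Then \eqref{kernel} says that $Ff+\lambda Gg$ is divisible by $\prod_j(\lambda-\lambda_j)$. The remainder of this division depends analytically on $(x,t)$ and on the coefficients of the divisor.

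Let all $\lambda_{2j-1}$ tend to $\lambda_0$. The divisor tends to $(-p_-)^k$. At the zeros of $p_-$, the variable $s$ is a local coordinate and $p_+\neq0$. So the limiting system is $\iota(F,G)\in\Lambda_k(\Theta)\otimes\C$. By Lemma \ref{lem:reg} it is nondegenerate, with $F_0\neq0$, for all real $(x,t)$. Since $\lambda_1\cdots\lambda_n\to(-|\lambda_0|^2)^k$, the solutions \eqref{qn} converge to $(-1)^kq_k$ locally uniformly with all derivatives. Hence $q_k$ is a solution. Modulo $w^k$, the functions $C$ and $S$ are polynomial in $(z,a,l)$, which gives the stated dependence.

For $\Theta=0$ we have $f=g=1$, so $F+\ii\beta G=(-p_-)^k$ as polynomials in $\beta$. Thus $G_{k-1}=-\ii kc$ and $F_0=(-|\lambda_0|^2)^k$.
\end{proof}

We call $u_k(\,\cdot\,;a,0)$ the \emph{fundamental} wave of order $k$.

\begin{remark}
For $a<0$ these are the rogue waves of \cite{ZGHZ}, up to sign and translation, with other parameters. Indeed, near $\lambda_0$ any analytic vector can be written as $(A+BU_0)(1,1)^T$. If it is not an eigenvector of $U_0$ at $\lambda_0$, then $A(\lambda_0)\ne0$. The equation $B/A=S/C$ then determines the first $k$ Taylor coefficients of $\Theta$ at $s=\ii\alpha$, and a real polynomial of degree less than $2k$ can take any such values.
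\end{remark}

\noindent{\bf 2.3 Reduction of the order}\\

The remaining points of $\cL_k$ give waves of lower order. We set $\Lambda_0=\cO$, for which $u=c$. By an \emph{elementary factor} we mean $\gamma=y$ if $\alpha>0$, and $\gamma=s\cos\varphi+y\sin\varphi=e^{\ii\varphi}s$ with $\varphi\in\R$ if $\alpha=0$.

\begin{lemma}\label{lem:red}
{\rm(i)} The map $(\alpha,\Theta)\mapsto\Lambda_k(\Theta)$, with $\deg\Theta<2k$, is a homeomorphism onto an open subset of $\cL_k$.

{\rm(ii)} Every $\Lambda\in\cL_k$ has the form $\gamma_1\cdots\gamma_{k-j}\Lambda_j(\Theta)$, with $0\le j\le k$, $\deg\Theta<2j$ and elementary factors $\gamma_i$. For every real polynomial $v$,
\[
u(e^{-yv}\Lambda)=u(\Lambda_j(\Theta+v)).
\]
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ contains an element $A+yB$ with $A$ invertible modulo $w^k$. By comparing codimensions, $\Lambda$ is a graph $B\equiv-\tau A \bmod w^k$. Conversely, these graphs form an open subset of $\cL_k$. The module $\Lambda_k(\Theta)$ is the graph with $\tau=\tan(\Theta\sqrt w)/\sqrt w$. Modulo $w^k$ this relation has the polynomial inverse $\Theta=\arctan(\tau\sqrt w)/\sqrt w$. This proves (i).

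Suppose that there is no such element. If $\alpha>0$, then $w$ divides every $A$, so $\Lambda\subset y\cO$. If $\alpha=0$, then $\Lambda=s\Lambda''$, where $\Lambda''$ is a proper $\R[s]$-submodule of $\C[s]$ containing $s^{2k}\C[s]$. The constant terms of its elements cannot fill $\C$, since otherwise $\Lambda''=\C[s]$. Hence $\Lambda\subset e^{\ii\varphi}s\cO$ for some $\varphi$. In both cases $\Lambda=\gamma\Lambda'$, where $\cO/\Lambda'$ has dimension $2k-2$ and is annihilated by a power of $w$. So $\Lambda'\in\cL_{k-1}$, and the factorization follows by induction.

Since $\gamma$ commutes with $e^{-yv}$, it remains to prove $u(\gamma\Lambda')=u(\Lambda')$. From $w=p_+p_-$ and $p_\pm=-\mu\pm c\beta$ we find
\[
y\,\iota(F,G)=\iota(-\ii\mu F-c\zeta G,\ cF+\ii\mu G).
\]
Let $(F,G)$ be the monic pair of $\Lambda'$, and write $\gamma=s\cos\varphi+y\sin\varphi$, where $\cos\varphi=0$ if $\alpha>0$. The identity gives a pair with $\iota(\tilde F,\tilde G)=e^{\ii\varphi}\gamma\,\iota(F,G)$ and $\tilde F$ monic of degree $k$. At $\zeta=0$ we have $\mu=-|\lambda_0|^2$, and also $s=|\lambda_0|^2$ if $a=0$. Therefore
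\[
c+2\ii\tilde G_{k-1}=e^{2\ii\varphi}(c+2\ii G_{k-2}),\qquad \tilde F_0=e^{2\ii\varphi}|\lambda_0|^2F_0 ,
\]
and \eqref{u} is unchanged.
\end{proof}

\section{Rogue waves of the DNLSII equation}

In this section we locate the rogue waves contained in $q_k$ and count them.\\

\noindent{\bf 3.1 The centres of a rogue wave}\\

For $\Lambda\in\cL_k$ define
\[
\ord\Lambda=k-\min\{\deg Q:\ 0\ne Q\in\Lambda\},\qquad \Lambda^z=e^{-y(X+Ts)}\Lambda .
\]
Since $\dim\Pi_k>2k$, the order is nonnegative. It is upper semicontinuous on $\cL_k$ and is unchanged by elementary factors. Also $\ord\Lambda_k(\Theta)=k$ only when $\Theta\equiv0\bmod w^k$.

A point $z$ is a \emph{centre of order $j$} of $\Lambda$ if $\ord\Lambda^z=j\ge1$, and its \emph{weight} is $N_j$. We write $\Lambda_k(l)$ for the module \eqref{Lam} at $z=0$. Thus $u_k(z;a,l)=u(\Lambda_k(l)^z)$, and the centres of $u_k$ are by definition those of $\Lambda_k(l)$.

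For $r>0$, the substitution $s\mapsto s/r$, $y\mapsto y/r$ is a ring isomorphism $\sigma_r:\cO_\alpha\to\cO_{r\alpha}$. It induces a homeomorphism of $\cL_k$ that preserves the order, and it acts on the variables by
\begin{equation}\label{scale}
(\alpha,X,T,l_j)\longmapsto(r\alpha,\ X/r,\ T/r^2,\ l_j/r^{j+1}).
\end{equation}
Accordingly we put $\|z\|=|X|+|T|^{1/2}$. The \emph{leading form} of an element $A+yB$ of degree $d$ is the term of degree $d$ in $A+\ii sB\in\cO_0$. Let $\gr\Lambda$ be the span of the leading forms of the elements of $\Lambda$.

\begin{lemma}\label{lem:scale}
If $\ord\Lambda=j$, then for some real $\varphi$
\[
\gr\Lambda=E_{j,\varphi}:=e^{\ii\varphi}s^{k-j}\big(\R[s]+\ii s^{2j+1}\R[s]\big).
\]
On the set of modules of order $j$, the map $\gr$ is continuous, and the distance from $\sigma_r\Lambda$ to $\gr\Lambda$ is $O(r)$ as $r\to0$, locally uniformly in $\Lambda$.
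\end{lemma}

\begin{proof}
The space $\gr\Lambda$ is a graded $\R[s]$-submodule of $\cO_0$ of codimension $2k$. So it is generated by $e^{\ii\varphi}s^{d_1}$ and $\ii e^{\ii\varphi}s^{d_2}$, with $d_1\le d_2$ and $d_1+d_2=2k+1$. By the definition of the order, $d_1=k-j$.

It follows that $\Lambda\cap\Pi_{d_1}$ is a line and that $\Lambda+\Pi_{d_2}=\cO$. On the set of modules of order $j$ we can therefore choose, locally and continuously, elements $Q_1,Q_2\in\Lambda$ of degrees $d_1,d_2$ whose leading forms generate $\gr\Lambda$. The coefficients of $r^{d_i}\sigma_rQ_i$ differ from those of the leading forms by $O(r)$. A fixed choice of $2k$ of their multiples by powers of $s$ is a basis of $\sigma_r\Lambda$ modulo $w^k$ for all small $r$. The claim follows.
\end{proof}

Note that $E_{j,\varphi}$ is the module $\Lambda_j(0)$ with $\alpha=0$, multiplied by elementary factors.

\begin{remark}\label{rem:rank}
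Lemma \ref{lem:scale} gives $\ord\Lambda=\dim(\Lambda\cap\Pi_{k-1})$. Form the $(k+1)\times k$ matrix whose columns list the coefficients of $s^{k-1},\dots,s^{2k-1}$ in the remainders of $s^m\tan(\Theta\sqrt w)/\sqrt w$ modulo $w^k$, for $0\le m<k$. Its entries are polynomials in $(\alpha^2,z,l)$, and $z$ is a centre of order $j$ exactly when its rank is $k-j$. For $a=0$ it is, up to the order of the columns, the Hankel matrix of the Taylor coefficients of $\tan(s\Theta)$.
\end{remark}

\noindent{\bf 3.2 Two special patterns}\\

For $Q=A+yB$ write $Qe^{y\Theta}=g_0+yg_1$, so that $Q\in\Lambda_k(\Theta)$ means $w^k\mid g_1$. With primes denoting $d/ds$, put
\[
P=A^2+wB^2,\qquad W=w(AB'-A'B)+sAB,\qquad D=s\Theta+w\Theta' .
\]
Then
\begin{equation}\label{wr}
R:=W+PD=w(g_0g_1'-g_0'g_1)+sg_0g_1 .
\end{equation}
Indeed, for real $s$ and $y=\ii\sqrt w$, both sides equal $\sqrt w\,\im(\bar hh')$ with $h=Qe^{y\Theta}$. In particular $w^k$ divides $R$ if $Q\in\Lambda_k(\Theta)$.

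If $\deg Q=d$, then $\deg P=2d$ and $\deg W<2d$. For $\Theta=X+Ts\neq0$ we have $D=2Ts^2+Xs+T\alpha^2$, and hence
\begin{equation}\label{degR}
\deg R=2d+2\quad(T\ne0),\qquad \deg R=2d+1\quad(T=0).
\end{equation}
When $\alpha=0$ we write $\theta=s\Theta$ and $\theta_0=Xs+Ts^2$. Then $Q\in\Lambda_k(\Theta)$ means $\im(Qe^{\ii\theta})=O(s^{2k+1})$. If $\im(Qe^{\ii\theta_0})=O(s^m)$, then \eqref{wr} gives $R=O(s^m)$, and $R=O(s^{m+1})$ if also $Q(0)=0$. So for $z\ne0$ and $Q\ne0$,
\begin{equation}\label{star}
\begin{gathered}
\im(Qe^{\ii\theta_0})=O(s^m)\quad\Longrightarrow\quad m\le2\deg Q+2,\\
\text{with equality only if $T\neq0$ and $Q(0)\ne0$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:fund}
{\rm(i)} For every $\alpha\ge0$, the only centre of $\Lambda_k(0)$ is $z=0$, and it has order $k$.

{\rm(ii)} If $\alpha$ and $l$ stay bounded, so do the centres of $\Lambda_k(l)$.
\end{lemma}

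\begin{proof}
(i) Suppose that $z\ne0$ and that $0\ne Q\in\Lambda_k(X+Ts)$ has degree $d\le k-1$. For $\alpha=0$ this contradicts \eqref{star}. Let $\alpha>0$. By \eqref{degR} we must have $d=k-1$, $T\neq0$ and $R=\mathrm{const}\cdot w^k\ne0$.

A common zero of $A$ and $B$ is a zero of $R$, so it can only be $\pm\ii\alpha$. If $A(\ii\alpha)=0$, then $B(\ii\alpha)=g_1(\ii\alpha)=0$. In that case $Q/w$ is an element of $\Lambda_{k-1}(X+Ts)$ of degree $k-3$, which again contradicts \eqref{degR}. So $A$ and $B$ are coprime, and $P$ vanishes neither on $\R$ nor at $\pm\ii\alpha$.

Consider $\Sigma=\{(s,y):y^2=-w,\ \im s>0\}$. It is a double cover of the half-plane with one branch point $o$, so it is topologically a disc. On $\Sigma$ define
\[
H=\frac{A+yB}{A-yB}\,e^{2y(X+Ts)},\qquad\text{so that}\qquad \frac{dH}{H}=-\frac{2R\,ds}{yP}.
\]
The zeros and poles of $H$ lie over the zeros of $P$. At most $k-1$ of the latter are in the upper half-plane, so $H$ has at most $2k-2$ zeros and poles in $\Sigma$.

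At $o$ we have $H=1$ and $dH/H\sim\mathrm{const}\cdot y^{2k}dy$. So $4k+2$ arcs of the level set $|H|=1$ leave $o$. Everywhere else this level set is a regular curve. Over the real axis $|H|=1$ and $dH\neq0$, so no arc approaches that part of the boundary. Near each of the two points at infinity, $\log H=\pm2\ii T\xi^2$ for a local coordinate $\xi=s+O(1)$ that is real for real $s$. So only one arc in $\Sigma$ tends to each of these points.

At least $4k$ arcs must therefore return to $o$. They form at least $2k$ loops, which bound at least $2k$ disjoint relatively compact domains. By the maximum principle each domain contains a zero or a pole of $H$. This is a contradiction.

(ii) Suppose that there are centres $z_\nu$ with $r_\nu=\|z_\nu\|\to\infty$. If $r_\nu\alpha_\nu$ has a bounded subsequence, apply $\sigma_{r_\nu}$. The parameters $l$ then tend to zero. By semicontinuity, some $\Lambda_k(0)$ has a centre with $\|z\|=1$, contrary to (i).

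If $r_\nu\alpha_\nu\to\infty$, apply $\sigma_{1/\alpha_\nu}$ instead. Now $\alpha=1$, the parameters $l$ are bounded, and still $z_\nu\to\infty$. Take corresponding elements $Q_\nu\in\Pi_{k-1}$ of unit norm. Along a subsequence, $Q_\nu\to Q\ne0$ and $z_\nu/|z_\nu|\to(\hat X,\hat T)\neq0$. Then
\[
R_\nu/|z_\nu|\longrightarrow P\cdot\big(\hat T(2s^2+1)+\hat Xs\big),
\]
and the limit is divisible by $w^k$. The second factor equals $-\hat T\pm\ii\hat X\ne0$ at $s=\pm\ii$. So $w^k$ divides $P$, which is nonzero of degree at most $2k-2$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:top}
Let $a=0$, $k\ge2$ and $l=(0,\dots,0,\eta)$ with $\eta\ne0$. Then $\Lambda_k(l)$ has a centre of order $k-1$ at $z=0$ and exactly $k$ other centres, each of order one.
\end{lemma}

\begin{proof}
Here $\theta=\theta_0+\eta s^{2k}$, so
\[
\im(Qe^{\ii\theta})=\im(Qe^{\ii\theta_0})+\eta Q(0)s^{2k}+O(s^{2k+1}).
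\]
At $z=0$ the module contains $s$ but not $1$, so the order is $k-1$.

Let $\Gamma$ be the set of $z\ne0$ for which
\begin{equation}\label{half}
\im(Qe^{\ii\theta_0})=O(s^{2k})
\end{equation}
has a nonzero solution $Q\in\Pi_{k-1}$. By \eqref{star}, such a solution has degree $k-1$, and $T\ne0$ and $Q(0)\ne0$. So it is unique once we set $Q(0)=1$. Again by \eqref{star}, the coefficient $\kappa(z)$ of $s^{2k}$ in \eqref{half} is not zero. The centres other than the origin are the points of $\Gamma$ with $\kappa=-\eta$, and they have order one.

Scaling and complex conjugation show that $\Gamma$ is invariant under $z\mapsto(rX,r^2T)$ and $z\mapsto-z$, with
\[
\kappa(rX,r^2T)=r^{2k}\kappa(X,T),\qquad \kappa(-z)=-\kappa(z).
\]
We claim that $\Gamma$ meets the line $T=1$ in exactly $k$ points. Then $\Gamma$ consists of $2k$ half-parabolas. Exactly $k$ of them contain a point with $\kappa=-\eta$, and each of these contains one such point. This proves the lemma.

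To prove the claim, write $Q=A+\ii sB$. Condition \eqref{half} says that the coefficients of $s^k,\dots,s^{2k-1}$ in $A\tan\theta_0$ vanish. Its solution space is thus the kernel of the $k\times k$ Hankel matrix formed by the coefficients of $s^m\tilde s^{\,n}$, $0\le m,n<k$, in
$(\tan\theta_0(s)-\tan\theta_0(\tilde s))/(s-\tilde s)$.
Multiply this function by $e^{\ii\theta_0(s)}\cos\theta_0(s)$ and by $e^{-\ii\theta_0(\tilde s)}\cos\theta_0(\tilde s)$. This shows that the Hankel matrix is congruent to the Hermitian coefficient matrix $\mathcal K(X,T)$ of
\[
\frac{e^{2\ii(\theta_0(s)-\theta_0(\tilde s))}-1}{2\ii(s-\tilde s)} .
\]
We have $\partial_X\mathcal K=\mathbf e\mathbf e^*\ge0$, where $\mathbf e$ is the vector of the first $k$ Taylor coefficients of $e^{2\ii\theta_0}$. For $T=0$ its entries are $(2\ii X)^m/m!$, and $\mathcal K(0,0)=0$. So $\pm\mathcal K(\pm1,0)$ is positive definite. Moreover
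\[
\mathcal K_{mn}(X,1)=|X|^{m+n+1}\mathcal K_{mn}(\pm1,X^{-2})\qquad\text{for }\pm X>0 .
\]
Hence the $k$ eigenvalues of $\mathcal K(X,1)$ are nondecreasing in $X$ and pass from negative to positive values. The determinant is a nonzero polynomial, so each eigenvalue vanishes exactly once. The kernel has dimension at most one, so these $k$ zeros are distinct.
\end{proof}

\noindent{\bf 3.3 The number of centres}\\

The next lemma shows that weight is neither created nor lost under perturbation. It holds at every point of $\cL_k$, including the degenerate modules of Lemma \ref{lem:red}.

\begin{lemma}\label{lem:const}
Let $\Lambda\in\cL_k$ have no centre on the boundary of a closed disc $\cB\subset\R^2$. Then every module in some neighbourhood of $\Lambda$ has finitely many centres in $\cB$, and their total weight is the same as for $\Lambda$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $j\ge1$.

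\smallskip
$(A_j)$ \emph{If $\ord\Lambda=j$, then $z=0$ has arbitrarily small closed neighbourhoods in which every module sufficiently near $\Lambda$ has finitely many centres, of total weight $N_j$.}
\smallskip

Applied to $\Lambda$ itself, $(A_j)$ shows that a centre of order $j$ is isolated. On a compact set without centres of $\Lambda$, nearby modules have no centres, by semicontinuity. So $(A_1),\dots,(A_{j-1})$ imply the lemma whenever all centres of $\Lambda$ in $\cB$ have order less than $j$. We refer to this as the induction hypothesis. In particular, all the $(A_j)$ together imply the lemma.

It suffices to find a neighbourhood of $E=E_{j,\varphi}$ in which every module has weight $N_j$ in the closed unit disc $\cB$. Indeed, by Lemma \ref{lem:scale}, $\sigma_r\Lambda$ lies in such a neighbourhood for all small $r$, and $\sigma_r^{-1}$ carries the conclusion back to $\Lambda$.

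Identify $v=(z,l)\in\R^{2j}$ with the polynomial $X+Ts+l_2s^2+\dots+l_{2j-1}s^{2j-1}$, and write $\Lambda^v=e^{-yv}\Lambda$. Then $\ord E^v=\ord\Lambda_j(v)\le j$, with equality only for $v=0$. By Lemma \ref{lem:fund}(i) there is a closed ball $\cD$ about $0$ in $\R^{2j-2}$ such that $\ord E^v=0$ on $\partial\cB\times\cD$. For $j=1$ the ball is a point. If $\Lambda$ is near $E$, then $\ord\Lambda^v\le j$ on $\cB\times\cD$, and $\ord\Lambda^v=0$ on $\partial\cB\times\cD$.

\emph{Step 1. For $\Lambda$ near $E$ there is exactly one $v^*=(z^*,l^*)\in\cB\times\cD$ with $\ord\Lambda^{v^*}=j$, and $v^*\to0$ as $\Lambda\to E$.}

By semicontinuity, we need only consider $v$ near $0$. Let $\mathcal V$ be the span of a complement of $\R e^{\ii\varphi}s^{k-j}$ in $\Pi_{k-j}$ and of the $2j$ elements
\[
\ii e^{\ii\varphi}s^{k-j+m},\qquad 1\le m\le2j .
\]
For $\alpha>0$ we read $A+\ii sB$ here as $A+yB$. The space $\mathcal V$ is complementary to $E$, hence to every $\Lambda$ near $E$. So $\Lambda$ contains a unique element of $e^{\ii\varphi}s^{k-j}+\mathcal V$. Let $\mathcal G(\Lambda)\in\R^{2j}$ be its coordinates along the $2j$ elements above. Then $\ord\Lambda\ge j$ if and only if $\mathcal G(\Lambda)=0$.

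For $\Lambda=E^v$ this element is $e^{\ii\varphi}s^{k-j}(1-\ii\tan(sv))$, with the tangent truncated after degree $2j$. So the derivative of $v\mapsto\mathcal G(E^v)$ at $v=0$ is minus the identity. The map $\mathcal G(\Lambda^v)$ is smooth in $v$, and it and its derivative are continuous in $(\Lambda,v)$. The implicit function theorem proves Step 1.

\emph{Step 2. If $\Lambda$ is near $E$ and $l^*=0$, then $z^*$ is the only centre in $\cB$.}

Otherwise there are $\Lambda_\nu\to E$ with a centre $z_\nu^*\to0$ of order $j$ and another centre $z_\nu\in\cB$. Since the only centre of $E$ is the origin, $r_\nu=\|z_\nu-z_\nu^*\|\to0$. By Lemma \ref{lem:scale}, $\sigma_{r_\nu}(\Lambda_\nu^{z_\nu^*})\to\gr E=E$. These modules have centres with $\|z\|=1$, hence so does $E$. This is a contradiction. Thus the weight is $N_j$ when $l^*=0$, which settles the case $j=1$.

\emph{Step 3. The case $j\ge2$, $l^*\ne0$.}

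Let $n(\Lambda,l)$ be the weight of $\Lambda^{(0,l)}$ in $\cB$. By the induction hypothesis it is finite and locally constant for $l\in\cD\setminus\{l^*\}$. This set is connected, because $\dim\cD\ge2$. So $n(\Lambda,l)$ is constant on it.

Fix $l^\circ=(0,\dots,0,\eta)\in\cD$ with $\eta>0$ so small that all centres of $E^{(0,l^\circ)}$ lie inside $\cB$. This is possible by Lemma \ref{lem:top} and \eqref{scale}. The same lemma gives $n(E,l^\circ)=N_{j-1}+j=N_j$. For $\Lambda$ near $E$ we have $l^*\neq l^\circ$, and $n(\Lambda,l^\circ)=N_j$ by the induction hypothesis. Hence $n(\Lambda,0)=N_j$.
\end{proof}

\begin{theorem}\label{thm:count}
For every $a\le0$, $k\ge1$ and $l\in\R^{2k-2}$, the wave $u_k(\,\cdot\,;a,l)$ has finitely many centres, and their orders $j_1,\dots,j_m$ satisfy
\[
\sum_{i=1}^m\frac{j_i(j_i+1)}2=\frac{k(k+1)}2 .
\]
For fixed $a$, and for $l$ outside a closed set of codimension at least two, there are exactly $k(k+1)/2$ distinct centres, all of order one.
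\end{theorem}

\begin{proof}
By Lemma \ref{lem:fund}(ii) and Lemma \ref{lem:const}, the total weight is finite and locally constant on the connected set of all $(a,l)$. By Lemma \ref{lem:fund}(i) it equals $N_k$ at $l=0$.

Fix $a$. Step 1 of the last proof, transported by $\sigma_r$, shows that the points $(z,l)\in\R^{2k}$ of order $j$ form locally a smooth graph over the last $2k-2j$ coordinates. For $j\ge2$ their projection to $\R^{2k-2}$ therefore has dimension at most $2k-4$. The union of these projections is closed, by semicontinuity and Lemma \ref{lem:fund}(ii).
\end{proof}

\noindent{\bf 3.4 Decomposition of higher-order rogue waves}\\

We now return to the solutions themselves. No relation between the sizes of the parameters and the wavenumber is assumed.

\begin{theorem}\label{thm:dec}
Let $a_\nu\le0$ converge to $a$, and let $l_\nu\in\R^{2k-2}$ be arbitrary. After passing to a subsequence, there are orders $j_1,\dots,j_m\ge1$, centres $z_\nu^i$ of $u_k(\,\cdot\,;a_\nu,l_\nu)$, shifts $z^i\in\R^2$ and parameters $l^i\in\R^{2j_i-2}$ such that
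\[
\sum_{i=1}^mN_{j_i}=N_k,\qquad |z_\nu^i-z_\nu^{i'}|\to\infty\quad(i\ne i'),
\]
and
\begin{equation}\label{dec}
\sup_{z\in\R^2}\Big|u_k(z;a_\nu,l_\nu)-c-\sum_{i=1}^m\big(u_{j_i}(z-z_\nu^i+z^i;a,l^i)-c\big)\Big|\longrightarrow0 .
\end{equation}
The centres at bounded distance from $z^i_\nu$ have total weight $N_{j_i}$. If $j_i=1$, then $z^i=0$. If $|l_\nu|\to\infty$, then all $j_i<k$.
\end{theorem}

\begin{proof}
Write $\Lambda_\nu=\Lambda_k(l_\nu)$. We first show that
\begin{equation}\label{far}
u(\Lambda_\nu^{z_\nu})\to c\quad\text{if the distance from $z_\nu$ to the centres of $\Lambda_\nu$ tends to infinity.}
\end{equation}
By compactness it suffices to consider a limit $\Lambda$ of $\Lambda_\nu^{z_\nu}$. By Lemma \ref{lem:red} it has the centres of some $\Lambda_j(\Theta)$, and these have total weight $N_j$. By Lemma \ref{lem:const}, any centre of $\Lambda$ would give centres of $\Lambda_\nu$ at bounded distance from $z_\nu$. So $j=0$ and $u(\Lambda)=c$. This proves \eqref{far}. For a constant sequence it shows that every $u_j(z;a,l)$ tends to $c$ as $z\to\infty$.

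Each $\Lambda_\nu$ has at most $N_k$ centres. Along a subsequence they form $m$ clusters of bounded diameter whose mutual distances tend to infinity. Pick $z_\nu^i$ in the $i$-th cluster. By compactness and Lemma \ref{lem:red} we may assume that
\[
\Lambda_\nu^{z_\nu^i}\longrightarrow\Lambda^i=\gamma_1\cdots\gamma_{k-j_i}\Lambda_{j_i}(l^i)^{z^i}.
\]
The origin is a centre of $\Lambda^i$, so $j_i\ge1$, and $z^i=0$ if $j_i=1$. Apply Lemma \ref{lem:const} to a disc whose interior contains all centres of $\Lambda^i$ and the translated cluster. For large $\nu$ it shows that the cluster has weight $N_{j_i}$. Theorem \ref{thm:count} now gives $\sum N_{j_i}=N_k$. If some $j_i=k$, then $l_\nu$ converges, by Lemma \ref{lem:red}(i).

To prove \eqref{dec}, evaluate the difference at any sequence of points $z_\nu$. After passing to a subsequence there are two cases. If $z_\nu$ moves away from all clusters, then by \eqref{far} each of the waves in \eqref{dec} tends to $c$. If $z_\nu-z_\nu^i$ converges for some $i$, then $u_k$ and the $i$-th wave have the same limit, by the continuity of $u$ and Lemma \ref{lem:red}(ii), while the other waves tend to $c$. In both cases the difference tends to zero.
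\end{proof}

Statement \eqref{far} gives the following uniform localization.

\begin{corollary}\label{cor:loc}
Given $k$, $a_1\le0$ and $\delta>0$, there is $L>0$ such that $|q_k-ce^{\ii\rho}|<\delta$ at all points farther than $L$ from the centres, for all $a\in[a_1,0]$ and all $l$. In particular $q_k$ is localized in space and time for every $k$, also when $a=0$.
\end{corollary}

The next statement is the splitting conjecture of \cite{ZGHZ}. For $a<0$ it also follows from \cite{YY1}.

\begin{corollary}\label{cor:split}
For every $a\le0$ and every $k$ there are parameters $l_\nu$ for which \eqref{dec} holds with $a_\nu=a$, $m=k(k+1)/2$ and all $j_i=1$.
\end{corollary}

\begin{proof}
Fix $a$. We show by induction on $k$ that, for every $L$ and every finite family of modules $\Lambda_j(\Theta)$ with $1\le j\le k$, there is one real polynomial $v$ such that each $\Lambda_j(\Theta+v)$ has only centres of order one, more than $L$ apart. For $k=1$ take $v=0$.

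For $k\ge2$, first add $v_\nu=\nu s^{2k-1}$. Along a subsequence, all members of the family decompose as in Theorem \ref{thm:dec}, and all limits have $j_i<k$. Choose $v$ for the finite family of limits, with $L+1$ in place of $L$. Multiplication by $e^{-yv}$ is continuous and commutes with translations. So by Lemma \ref{lem:const}, for large $\nu$ the module $\Lambda_j(\Theta+v_\nu+v)$ has $N_{j_i}$ centres of order one near $z_\nu^i$, more than $L$ apart. By Theorem \ref{thm:count} it has no other centres. This completes the induction. Now let $L\to\infty$ and apply Theorem \ref{thm:dec}.
\end{proof}

The transition to the threshold takes place when $|a|^{-1/2}$ is comparable to the width of the pattern in $X$. In this regime the profiles can be identified, with a rate.

\begin{corollary}\label{cor:cross}
Fix $\tilde a\le0$ and $\tilde l$, and let $(\tilde X_i,\tilde T_i)$ be the centres of $u_k(\,\cdot\,;\tilde a,\tilde l)$, with orders $j_i$. Put $a=\tilde a/L^2$ and $l_j=L^{j+1}\tilde l_j$. Then the centres of $u_k(\,\cdot\,;a,l)$ are exactly $z_i=(L\tilde X_i,L^2\tilde T_i)$, with the same orders. As $L\to\infty$,
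\[
u_k(z_i+z;a,l)=u_{j_i}(z;0,0)+O(1/L)
\]
uniformly for bounded $z$, and \eqref{dec} holds with these fundamental waves as profiles.
\end{corollary}

\begin{proof}
By \eqref{scale}, $\Lambda_k(l)^{z_i}$ is the image of $\Lambda_k(\tilde l)^{(\tilde X_i,\tilde T_i)}$ under $\sigma_{1/L}$. By Lemma \ref{lem:scale} it lies within $O(1/L)$ of some $E_{j_i,\varphi}$. The estimate follows from the Lipschitz property of $u$ and Lemma \ref{lem:red}(ii). Together with \eqref{far} it gives \eqref{dec}.
\end{proof}

\noindent{\bf 3.5 Rogue waves on the constant background}\\

Let $a=0$, so that $q_k=u_k$, $X=x-c^2t$ and $T=2t$. Define $\phi_n^\pm$ by
\[
\phi^\pm=\sum_{n\ge0}\phi_n^\pm s^n=\Big(1-\frac{4s}{c^2}\Big)^{\pm1/2}\exp\Big(2\ii\Big(Xs+Ts^2+\sum_{j=2}^{2k-1}l_js^{j+1}\Big)\Big).
\]

\begin{theorem}\label{thm:zero}
For $a=0$ and all real $(x,t,l)$,
\begin{equation}\label{toep}
q_k=c\,\frac{\Delta^-}{\Delta^+},\qquad \Delta^\pm=\det\big(\phi^\pm_{k+1+m-n}\big)_{m,n=1}^k,\qquad \Delta^+\ne0 .
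\end{equation}
Let $d(z)$ be the minimum of $\|z-z_i\|$ over the centres $z_i$. There is a constant $C_k$, depending only on $k$ and $c$, such that for all $l$
\begin{equation}\label{decay}
|q_k-c|\le\frac{C_k}{1+d(z)} .
\end{equation}
\end{theorem}

\begin{proof}
Put $s_0=c^2/4=|\lambda_0|^2$. Here $s=(\frac c2-\beta)(\frac c2+\beta)$ and $p_+=(\frac c2+\beta)^2$. So \eqref{fg} gives
\[
(\tfrac c2-\beta)f=\tfrac c2e^{\ii\theta}-\beta e^{-\ii\theta},\qquad
(\tfrac c2-\beta)g=\tfrac c2e^{-\ii\theta}-\beta e^{\ii\theta}.
\]
With $Y=\frac c2F+\ii\zeta G$ and $Z=F-\frac{\ii c}2G$, regarded as polynomials in $s$, the condition $Ff+\ii\beta Gg=O(s^{2k})$ becomes
\begin{equation}\label{pade}
\phi^-Y-\tfrac c2Z=O(s^{2k+1}).
\end{equation}
Conversely, every solution of \eqref{pade} with $\deg Y,\deg Z\le k$ comes from a pair $(F,G)$, through $\ii sG=Y-\frac c2Z$. Let $Y_k$ be the coefficient of $s^k$ in $Y$. Formula \eqref{u} then reads $q_k=cs_0^kY_k/Y(s_0)$.

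Write $Y=Y(s_0)+(1-s/s_0)\sum_{n=1}^{k}b_ns^{n-1}$, so that $b_k=-s_0Y_k$. Since $\phi^+=(1-s/s_0)\phi^-$, the coefficients of $s^{k+1},\dots,s^{2k}$ in \eqref{pade} give
\[
\sum_{n=1}^k\phi^+_{k+1+m-n}b_n=-Y(s_0)\phi^-_{k+m},\qquad m=1,\dots,k .
\]
If $\Delta^+=0$, there would be a nonzero pair $(F,G)$ with $F_0=2Y(s_0)/c=0$, contrary to Lemma \ref{lem:reg}. Now solve for $b_k$ by Cramer's rule and use $\phi_n^+=\phi_n^--\phi^-_{n-1}/s_0$ in the columns of the numerator. This gives $b_k\Delta^+=-Y(s_0)s_0^{1-k}\Delta^-$, which proves \eqref{toep}.

For \eqref{decay}, consider the modules in $\cL_k$ with $\alpha=0$ that have no centre in $\|z\|<1$. By Lemma \ref{lem:const} they form a closed, hence compact, set, and they all have order zero. If $d=d(z)>0$, then $\sigma_d(\Lambda_k(l)^z)$ belongs to this set. By Lemma \ref{lem:scale}, $\Lambda_k(l)^z$ lies within $O(1/d)$ of some $E_{0,\varphi}$, uniformly in $l$ and $z$. There $u=c$. Since $u$ is bounded and Lipschitz, \eqref{decay} follows.
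\end{proof}

{\bf Case A:} $k=1$. With $\xi=c^2(x-c^2t)$, formula \eqref{toep} gives
\begin{equation}\label{q1}
q_1=c\left(1-\frac{4(1+\ii\xi)}{\xi^2+1+2\ii(\xi-c^4t)}\right).
\end{equation}
This is the limit computed in \cite[eq.~(25)]{YCY}, in another normalization. It equals $-3c$ at the origin and tends to $c$ in every direction. Along $c^4t=\xi$ the difference $|q_1-c|$ is asymptotic to $4c/|\xi|$, so the power of $d$ in \eqref{decay} cannot be improved.\\

{\bf Case B:} only $l_{2k-1}=\eta$ is nonzero, $k\ge2$. By Lemma \ref{lem:top} and Corollary \ref{cor:cross} with $L=|\eta|^{1/(2k)}$, the wave splits as $|\eta|\to\infty$ into the fundamental wave of order $k-1$ and $k$ first-order waves. In the one-parameter patterns for $a<0$, by contrast, the core has order at most $k-2$ \cite{YY1}.\\

{\bf Case C:} only $l_{2k-2}=\eta$ is nonzero, $k\ge2$. Then $\theta=\theta_0+\eta s^{2k-1}$. At $z=0$ the module contains $s^2$ and no nonzero element of $\Pi_1$, so its order is $k-2$. At $z\ne0$, an order of at least two would give a nonzero $Q\in\Pi_{k-2}$ with $\im(Qe^{\ii\theta_0})=O(s^{2k-1})$, contrary to \eqref{star}. By Theorem \ref{thm:count} there are exactly $N_k-N_{k-2}=2k-1$ centres off the origin, all of order one. As $|\eta|\to\infty$, the wave splits into the fundamental wave of order $k-2$ and $2k-1$ first-order waves. These are the numbers conjectured for the ring pattern in \cite{ZGHZ}.

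For example, let $k=2$ and $\eta>0$. A centre corresponds to $Q=1-\omega s$ with $\theta=-\arg(1-\omega s)+O(s^5)$, that is,
\[
X=\im\omega,\qquad T=\tfrac12\im\omega^2,\qquad \im\omega^3=3\eta,\qquad\im\omega^4=0 .
\]
The three centres are $(-(3\eta)^{1/3},0)$ and $(b/\sqrt2,\pm b^2/2)$, where $b^3=3\sqrt2\,\eta$.

\section{Conclusion and discussion}

We have studied the rogue waves of the DNLSII equation on the closed range of wavenumbers $a\le0$. The results are as follows.\\
1) The degenerate $2k$-fold DT is regular up to the threshold. There it gives localized rogue waves of every order, with a Toeplitz determinant formula and a sharp uniform decay bound (Theorems \ref{thm:DT} and \ref{thm:zero}).\\
2) Every $k$-th order wave has centres of total weight exactly $k(k+1)/2$, and they can be computed from an explicit rank condition (Theorem \ref{thm:count} and Remark \ref{rem:rank}).\\
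3) Arbitrary sequences of these waves with bounded wavenumbers decompose at their centres along subsequences, uniformly on the plane, even when the wavenumber tends to the threshold (Theorem \ref{thm:dec} and Corollary \ref{cor:cross}).

In particular, a positive modulational gain is not necessary for rogue waves of \eqref{cll}. The gauge transformation to the Kaup--Newell equation preserves $|q|$, so the conclusions about the modulus hold for that equation as well.

Theorem \ref{thm:count} counts centres, not local maxima of $|q_k|$. A centre of order one is shown to carry a peak only when it is far from the other centres. The convergence in Theorem \ref{thm:dec} comes without a rate, and we have not tracked the dependence of the constants on $k$. Finally, suppose that $a=0$ and that a single parameter $l_j$ with $j<2k-2$ is nonzero. We do not know whether all centres off the origin then have order one. This is a real analogue of the conjecture on simple roots in the Yablonskii--Vorob'ev hierarchy that is assumed in \cite{YY1}.

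\end{document}
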